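\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\band}{\mathbin{\&}}
\newcommand{\bor}{\mathbin{|}}
\newcommand{\cmp}[1]{\overline{#1}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title{Extracting the Most Significant Bit without Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A {\em basic RAM} is a machine that operates on $n$-bit words by
addition, subtraction, bitwise operations, shifts, comparisons and
table look-up, but cannot multiply. It can isolate the least
significant 1 of a word in two steps. Knuth asked whether it can
isolate the most significant 1 in $O(1)$ steps. We show that it
cannot: with $m$-bit addresses and arbitrary tables, the time required
is $\Theta(\log\log(n/m))$. We also show that, when
$m\le n^{1-\varepsilon}$, addition with the direction of the carries
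reversed takes $\Theta(\log n/\log\log n)$ steps. Finally, we answer a
second question of Knuth by proving that, for almost every constant
$a$, the function $x\mapsto a2^x \bmod 2^n$ needs $\Omega(\log n)$
broadword steps.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Fix a positive integer $n$, and call the integers $0,\ldots,2^n-1$
{\em words}, identifying each with its string of $n$ binary digits. A
{\em basic RAM} is a machine which can, in one step, add or subtract
two words, combine them by a bitwise Boolean operation, shift one by
an amount given by another, branch on a comparison, or access a memory
addressed by the $m$ lowest bits of a word. It has no instruction for
multiplication. Our question is this: how quickly can such a machine
pass information from the high end of a word towards the low end?

In the opposite direction, a single carry can cross the whole word.
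Thus the expression $x\band(-x)$ clears every 1 of $x$ but the lowest,
taking $01011000$ to $00001000$ in two steps, whatever the value of
$n$. Now write $\lambda x=\lfloor\log_2 x\rfloor$ for the position of
the highest 1 of $x$, and consider the mirror-image function
\begin{equation}
x\mapsto 2^{\lambda x}\qquad(\text{with }0\mapsto0),
\label{eq:msb}
\end{equation}
which takes $01011000$ to $01000000$. We say that a program computing
\eqref{eq:msb} {\em extracts the most significant bit}. The obvious
program copies each 1 downwards through distances $1,2,4,\ldots$, and
so takes about $\log_2 n$ rounds. The same doubling method, due in its
general form to Kogge and Stone~\cite{ks}, performs {\em reversed
addition}, in which every carry travels towards the low end.

Warren~\cite{warren} characterized the functions computable by
addition, subtraction and bitwise operations alone: each bit of the
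result must depend only on input bits of equal or lower weight. Hence
\eqref{eq:msb} cannot be computed in this way at all. If, on the other
hand, shifts and multiplication are both available, then $O(1)$ steps
suffice, as Fredman and Willard~\cite{fw} showed in constructing their
fusion trees. The intermediate case was studied by Brodnik, Miltersen
and Munro~\cite{bmm}, who proved that finding the {\em position} of
the lowest 1 takes $\Theta(\log\log n)$ steps. The same bounds are
known for $\lambda x$, so that \eqref{eq:msb} can be computed in
$O(\log\log n)$ steps; see Knuth~\cite[Section~7.1.3]{knuth}, whose
terminology we follow. However, those lower bounds measure the cost of
converting a power of two into its exponent, and on powers of two,
\eqref{eq:msb} is the identity. Knuth poses as a research problem
whether a basic RAM can extract the most significant bit in $O(1)$
steps~\cite[Exercise~7.1.3--126]{knuth}. We know of no earlier
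non-constant lower bound. He also asks whether there is an $n$-bit
constant $a$ for which $x\mapsto a2^x\bmod 2^n$ requires
$\Omega(\log n)$ steps in a straight-line program with fixed
shifts~\cite[Exercise~7.1.3--130]{knuth}. We answer the first question
in the negative, and the second in the affirmative.

Lower bounds in this model are obtained in~\cite{bmm,knuth} by
confining attention to inputs on which the machine behaves as a
straight-line program, and we do the same. Pratt-Hartmann and
D\"untsch~\cite{pd} argue similarly about circuits over sets of
numbers: they make the finitely-valued sub-circuits constant by the
pigeonhole principle, and then appeal to the continuity of what
remains. The difficulty in the present case is that a machine can
inspect its input before deciding how far to shift. We therefore need
inputs that are hard at many scales at once.

The remaining sections are arranged as follows.
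Section~\ref{sec:prelim} defines the model and bounds the information
that carries can convey. Section~\ref{sec:msb} proves that extracting
the most significant bit takes $\Theta(\log\log(n/m))$ steps.
Section~\ref{sec:reversed} shows that reversed addition takes
$\Theta(\log n/\log\log n)$ steps, so that doubling is nearly, but not
quite, optimal. Section~\ref{sec:constant} deals with shifts of a
constant, and Section~\ref{sec:conclusion} sums up.

\section{Preliminaries}
\label{sec:prelim}
We write $\lg$ for the binary logarithm, $[a,b]$ for the set of
integers from $a$ to $b$ inclusive, and $A+B$ for
$\set{a+b\mid a\in A,\ b\in B}$. The bit of weight $2^p$ in a word $x$
is denoted by $x[p]$, and we put $x[p]=0$ if $p\notin[0,n-1]$. Words
$x$ and $y$ {\em agree on} a set of integers $U$ if $x[p]=y[p]$ for
all $p\in U$. Bitwise conjunction, disjunction, exclusive disjunction
and complement are written $x\band y$, $x\bor y$, $x\oplus y$ and
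$\cmp{x}$. We use the word {\em carry} for borrows too.

A basic RAM has finitely many registers and $2^m$ words of memory,
where $1\le m\le n$. Each step does one of the following: (i) places a
constant in a register; (ii) adds or subtracts two registers modulo
$2^n$, or combines them bitwise; (iii) shifts a register, filling with
zeros, by the signed (two's complement) amount held in another; (iv)
loads from, or stores to, the address given by the $m$ lowest bits of
a register; (v) branches on a comparison of two registers. Inputs and
output are held in designated registers. The program, and the initial
contents of the memory and the other registers, may depend in any way
on $n$ and $m$. In particular, tables are free. Throughout, we put
\[
w=\max(m,\lceil\lg n\rceil+1).
\]

A {\em chain} of length $r$ (Knuth's {\em broadword chain}) is a
straight-line program of the following kind. Its {\em terms of index}
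$0$ are the inputs and the constants. For $1\le j\le r$, step $j$
forms the term $v_j$, of index $j$, from terms of smaller index, by an
addition, a subtraction, a bitwise operation or a fixed shift. In the
last case, there are a term $u$ and an integer $s_j\in[-n,n]$ such
that $v_j[p]=u[p+s_j]$ for all $p\in[0,n-1]$. We call $s_j$ the {\em
displacement}, and put $s_j=0$ if step $j$ is not a shift. One term is
designated as the output. The {\em shape} of a chain is all of this
information except the values of the constants. A chain can always be
lengthened by dummy steps.

To each step in a run of a basic RAM we assign a {\em decision}. For a
branch, this is the outcome; for a load or store, the address; and for
a shift, the displacement, taken to be $n$ whenever the amount has
absolute value $n$ or more. Other steps have only one possible
decision. The {\em trace} of a run is its sequence of decisions. Since
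each decision has at most $2^w$ possible values, the runs of a program
that take at most $r$ steps have at most $2^{wr}$ traces between them.

\begin{lemma}
\label{lma:trace}
Fix a program and the first $j$ decisions of a run. There is a chain
of length $j$ such that, in all runs beginning with these decisions,
each register holds, after $j$ steps, the value of a fixed term of
that chain.
\end{lemma}
\begin{proof}
The outcomes of the branches fix the sequence of instructions, and all
the displacements are given. The addresses determine, for each load,
which earlier store or which initial word of memory it retrieves.
Instructions that create no new value become dummy steps.
\qed
\end{proof}

If $U$ is a set of integers, an {\em entry} of $U$ is a position
$p\in U\cap[1,n-1]$ such that $p-1\notin U$. The next lemma underlies
all our lower bounds.

\begin{lemma}
\label{lma:agree}
Consider evaluations of two chains of length $r$ having the same
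shape. Let $U_0\supseteq\cdots\supseteq U_r$ be sets of integers with
$U_j+\set{s_j}\subseteq U_{j-1}$ for $1\le j\le r$. Suppose that
corresponding terms of index $0$ agree on $U_0$ and that, whenever
step $j$ is an addition or subtraction, the carry into each entry of
$U_j$ is the same in both evaluations. Then all corresponding terms
agree on $U_r$.
\end{lemma}
\begin{proof}
We show by induction that the two values of $v_j$ agree on $U_j$. The
operands of step $j$ agree on $U_{j-1}$, which settles the cases of
bitwise operations and shifts. For an addition or subtraction, divide
$U_j\cap[0,n-1]$ into maximal intervals. Each begins at position $0$,
where there is no incoming carry, or at an entry. The bits of the
result in such an interval are determined by the incoming carry and
the bits of the operands in the same interval.
\qed
\end{proof}

Given a chain of length $r$, let $D_j$ be the set of sums of
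subsequences of $s_{j+1},\ldots,s_r$, the empty sum included. We call
the elements of $D=D_0$ the {\em offsets} of the chain; there are at
most $2^r$ of them. The {\em signature at} $c$ of an evaluation is the
list of the carries into the positions of $(\set{c}+D_j)\cap[1,n-1]$
in step $j$, for every addition or subtraction step $j$. It has at
most $\sum_{j=1}^r2^{r-j}=2^r-1$ bits.

\begin{lemma}
\label{lma:window}
Let $c\le t$. Suppose that evaluations of two chains of the same shape
have the same signature at $c$, and that corresponding terms of index
$0$ agree on $[c,t]+D$. Then all corresponding terms agree on $[c,t]$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lma:agree} with $U_j=[c,t]+D_j$. Every entry of $U_j$
belongs to $\set{c}+D_j$.
\qed
\end{proof}
Note that the signature does not depend on $t$. We shall be free to
choose $t$ after finding two inputs whose signatures coincide.

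\section{The most significant bit}
\label{sec:msb}
\subsection{A lower bound}
Call a word {\em sparse} if all its 1s lie at positions divisible by
$w$. On sparse inputs, the number of traces can be bounded
independently of $n$ and $m$.

\begin{lemma}
\label{lma:sparse}
For any program with one input, the runs on sparse words that take at
most $r$ steps have at most $2^{2^{r+1}-2}$ traces between them.
\end{lemma}
\begin{proof}
Fix the first $j-1$ decisions, and take the chain of length $j-1$
given by Lemma~\ref{lma:trace}. By Lemma~\ref{lma:window}, the $w$
lowest bits of any term are determined by the signature at $0$ and the
input bits in $[0,w-1]+D$. The signature has at most $2^{j-1}-1$ bits,
and each of the at most $2^{j-1}$ translates of $[0,w-1]$ contains
just one multiple of $w$. Hence the $w$ lowest bits of a register take
at most $2^{2^j-1}$ values. These bits determine an address, and they
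determine a shift amount provided that its absolute value is less than
$n$. So the $j$th decision, of whatever kind, has at most $2^{2^j}$
possible values. Now multiply these bounds for $j=1,\ldots,r$.
\qed
\end{proof}

We next describe the inputs. Given $r\ge0$, put
\[
R=2^r,\qquad k=8^R,\qquad \sigma_\ell=w(4k)^\ell\quad(0\le\ell\le R+1),
\]
and suppose that $\sigma_{R+1}\le n$. We refer to the numbers
$\ell\in[0,R]$ as {\em levels}; in the sums below, $j$ ranges over
levels. For $\tau=(\tau_0,\ldots,\tau_R)\in[1,k]^{R+1}$, let $x_\tau$
be the word whose 1s lie at the positions
\[
\sum_j p_j\sigma_j\qquad(0\le p_j<\tau_j\text{ for all }j).
\]
We call these words {\em boxes}. Every box is sparse, and we have
\begin{equation}
\sum_{j<\ell}(k-1)\sigma_j<\sigma_\ell/4\qquad(0\le\ell\le R+1).
\label{eq:tail}
\end{equation}

Increasing $\tau_\ell$ adds new 1s above the highest 1 of $x_\tau$,
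beyond a gap of length roughly $\sigma_\ell$. To detect them, a chain
needs either a long signature or an offset that looks across such a
gap. The latter notion is made precise as follows. An integer $\delta$
{\em serves} the level $\ell$ if
\[
\delta=e-\sum_{j>\ell}d_j\sigma_j
\]
for some integers $e$ and $d_j$ with $\sigma_\ell/2\le e<k\sigma_\ell$
and $0\le d_j<k$.

\begin{lemma}
\label{lma:serve}
No integer serves more than one level.
\end{lemma}
\begin{proof}
Suppose that $\delta$ serves $\ell$, with coefficients $e,d_j$, and
also serves $\ell'>\ell$, with coefficients $e',d'_j$. Subtracting the
two expressions for $\delta$, we see that
\[
z=e'-e+\sum_{\ell<j\le\ell'}d_j\sigma_j
\]
is divisible by $\sigma_{\ell'+1}$. But
$z>\sigma_{\ell'}/2-k\sigma_\ell\ge\sigma_{\ell'}/4>0$, while
\eqref{eq:tail} gives $z<2k\sigma_{\ell'}<\sigma_{\ell'+1}$.
\qed
\end{proof}

\begin{theorem}
\label{theo:msb}
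Let $n\ge2w$. Every basic RAM program that extracts the most
significant bit takes more than $\frac12\lg\lg(n/w)-2$ steps on some
input.
\end{theorem}
\begin{proof}
Suppose that $0\le r\le\frac12\lg\lg(n/w)-2$, and define $R$, $k$ and
$\sigma_\ell$ as above. Then
\[
\lg\big((4k)^{R+1}\big)=(3R+2)(R+1)\le10R^2\le\lg(n/w),
\]
so that $\sigma_{R+1}\le n$ and the boxes exist. We prove the stronger
statement that no program produces the correct output within $r$ steps
on half or more of the boxes.

Suppose that some program does. By Lemma~\ref{lma:sparse}, there is a
set $T\subseteq[1,k]^{R+1}$, of density at least $2^{1-2R}$, such that
the runs on $x_\tau$ for $\tau\in T$ are all correct, take at most $r$
steps, and have the same trace. By Lemma~\ref{lma:trace}, a single
chain of length $r$ computes $2^{\lambda x_\tau}$ for all $\tau\in T$.
This chain has at most $R$ offsets, and there are $R+1$ levels. By
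Lemma~\ref{lma:serve}, we may pick a level $\ell$ that no offset
serves.

Partition $[1,k]^{R+1}$ into lines along which only $\tau_\ell$
varies. Some line contains at least $k2^{1-2R}=2^{R+1}$ elements of
$T$. Fix that line, and with it $\tau_j$ for all $j\ne\ell$, and put
\[
c=\sum_{j>\ell}(\tau_j-1)\sigma_j .
\]
There are at most $2^{R-1}$ signatures at $c$. Hence two of these
elements of $T$, say those with $\tau_\ell=u$ and $\tau_\ell=u'>u$,
give the same signature at $c$. Let $x$ and $x'$ be the corresponding
boxes, and let $t=\lambda x$. By \eqref{eq:tail},
\begin{equation}
0\le t-c<(u-1)\sigma_\ell+\sigma_\ell/4 .
\label{eq:top}
\end{equation}
Since $\lambda x'>t$, the outputs for $x$ and $x'$ differ at position
$t$. By Lemma~\ref{lma:window}, therefore, $x$ and $x'$ differ at some
position $p+\delta$, where $p\in[c,t]$ and $\delta\in D$. Every 1 of
$x$ is a 1 of $x'$, so this position holds one of the new 1s of $x'$.
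That is,
\[
p+\delta=y+\sum_{j>\ell}p_j\sigma_j,\qquad\text{where }
u\sigma_\ell\le y<k\sigma_\ell\text{ and }0\le p_j<\tau_j .
\]
Put $e=y-(p-c)$ and $d_j=\tau_j-1-p_j$. Then
$\delta=e-\sum_{j>\ell}d_j\sigma_j$ with $0\le d_j<k$, and
\eqref{eq:top} gives $3\sigma_\ell/4<e<k\sigma_\ell$. Thus $\delta$
serves $\ell$, contrary to the choice of $\ell$.
\qed
\end{proof}

The proof yields rather more than was stated. First, all we used about
a branch is that it has two outcomes, so the machine may be allowed to
branch on arbitrary properties of its state. Second, the theorem holds
for programs that draw random words and are correct with probability
at least $1/2$ on every input: by averaging, some fixed sequence of
random words succeeds on half of the boxes. Third, long addresses are
of no help without tables. If the memory is initially blank, let
stores make no decision, and let the decision at a load be which
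earlier step, if any, last stored to the address in question.
Lemma~\ref{lma:trace} still holds, and a load at step $j$ has at most
$j$ possible decisions. Theorem~\ref{theo:msb} then holds for every
$m\le n$, with $w=\lceil\lg n\rceil+1$.

\subsection{A matching upper bound}
For $m=1$, the following bound is known~\cite{bmm,knuth}. We give a
proof, using the standard technique of parallel comparison~\cite{fw},
in order to obtain the dependence on $m$.

\begin{theorem}
\label{theo:msbUpper}
Let $n\ge4m$. A basic RAM can extract the most significant bit in
$O(\log\log(n/m))$ steps. If $m=1$, no table is needed.
\end{theorem}
\begin{proof}
Assume that the input is non-zero. Let $N=n/m$, and let $b$ be the
greatest power of two not exceeding $m$. It suffices to find the
highest non-zero block of $b$ bits, since we can then shift it down,
look up its most significant bit (trivially, if $b=1$), and shift
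back. If $N<64$, binary search does this in $O(1)$ steps.

Otherwise, let $G$ be the least power of two with $G\ge\lg N+1$, and
$f$ the greatest power of two with $2fG\le n$. Then $f>n/(4G)\ge m$.
Binary search finds the highest non-zero block of $f$ bits in
$O(\log G)$ steps. Shift it down, and call the result $y$. For each of
the at most $G$ integers $i$ with $b\le2^i<f$, let $\mu_i$ be the
$f$-bit mask of those positions whose binary expansions contain $2^i$.
The expansion of $\lambda y$ contains $2^i$ if and only if
$y\band\mu_i>y\band\cmp{\mu_i}$. As these two numbers are unequal,
this holds if and only if bit $f$ of
\[
2^f+(y\band\mu_i)-(y\band\cmp{\mu_i})
\]
is 1. With $\lg G$ doublings, copy $y$ into $G$ fields of $2f$ bits.
Evaluate the displayed expression for all $i$ at once, one to a field;
no carry crosses a field boundary. In $O(1)$ steps, replace the field
for $i$ by $2^i$ or $0$, according to its bit $f$. Form the
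disjunction of the fields in $\lg G$ further rounds. The result is
$b\lfloor\lambda y/b\rfloor$, which locates the required block.
\qed
\end{proof}

\begin{corollary}
\label{cor:msb}
For $n\ge4m$, extracting the most significant bit on a basic RAM takes
$\Theta(\log\log(n/m))$ steps. In particular, it takes
$\Theta(\log\log n)$ steps if $m\le n^{1-\varepsilon}$ for some fixed
$\varepsilon>0$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{theo:msb} and~\ref{theo:msbUpper}, noting that
either $w=m$ or $w\le\lg n+2$, and that at least one step is always
needed.
\qed
\end{proof}
The same bounds apply to any function that is interreducible with
\eqref{eq:msb} in $O(1)$ steps. Examples are rounding up to a power of
two, setting all bits below the highest 1, and incrementing a
bit-reversed counter.

\section{Reversed carries}
\label{sec:reversed}
Let $M$ and $V$ be words. Call a position $p$ a {\em mark} if
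$M[p]=1$, and call $V[p]$ its {\em value}. The {\em upward fill}
$\Up(M,V)$ has, at each position $p$, the value of the nearest mark
strictly below $p$. The {\em downward fill} $\Down(M,V)$ has the value
of the nearest mark strictly above $p$. In both cases, the bit is $0$
if there is no such mark. Putting $x=\cmp{M}\bor V$ and $y=M\band V$,
we have
\[
\Up(M,V)=(x+y)\oplus x\oplus y,
\]
so that upward fills take $O(1)$ steps. The same equation holds with
$\Down$ in place of $\Up$ and reversed addition in place of $+$.
Conversely, the reversed sum of any $x$ and $y$ is
$x\oplus y\oplus\Down(\cmp{x\oplus y},x)$. Thus reversed addition and
downward fill have the same cost, up to an additive constant, and we
work with the latter.

\subsection{A lower bound}
We use Dirichlet's theorem on simultaneous approximation: given real
numbers $\alpha_1,\ldots,\alpha_r$ and a positive integer $K$, there
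is an $i\in[1,K^r]$ such that every $i\alpha_j$ is at distance less
than $1/K$ from an integer. It provides a period of which all the
displacements in a chain are nearly multiples. Modulo that period,
information moves essentially in one direction only.

\begin{theorem}
\label{theo:fillLower}
Let $Q=n/w\ge2$ and $L=\lfloor\lg Q\rfloor$. If a basic RAM program
computes $\Down$ in at most $r$ steps, then $(24L^3)^{r+1}>Q$. Hence
$r\ge(\frac13-o(1))\lg Q/\lg\lg Q$ as $Q\to\infty$.
\end{theorem}
\begin{proof}
Put $H=12L^2$ and $K=2HL$, and suppose that $K^{r+1}\le Q$. Then
$r\le L$. Choose $L$ disjoint regions of $\lfloor n/L\rfloor$
consecutive positions, numbered $0,\ldots,L-1$, and let $M$ mark every
$2^\ell$th position in region $\ell$. Let $z_\ell$ be the number of
marks in region $\ell$, so that $z_\ell>n/(2^\ell L)-1$, and let $z$
be the total number of marks. Keeping $M$ fixed, let $V$ range over
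the $2^z$ words that are $0$ at all other positions. Some set
$\mathcal V$ of at least $2^{z-wr}$ of these words gives rise to a
single trace, and so to a single chain of length $r$.

Apply Dirichlet's theorem to the numbers $s_j/Q$, and put $q=Q/i$.
Then $K\le q\le Q$, and every $s_j/q$ is at distance less than $1/K$
from an integer. Define the {\em phase} $\varphi(p)$ of an integer $p$
to be the fractional part of $p/q$. Let $\sigma=2^\ell$ be the power
of two with $q/(2H)<\sigma\le q/H$. Then $0\le\ell<L$. Writing
$y=n/q\ge w$, we have
\begin{equation}
\sigma/q>r/K\qquad\text{and}\qquad z_\ell>12Ly-1 .
\label{eq:scale}
\end{equation}

Call a mark in region $\ell$ {\em ordinary} if it is not the lowest
mark of that region and its phase is at least $2\sigma/q$. At most
$y+1\le2y$ periods meet $[0,n-1]$, so all but at most $4y+1$ marks of
region $\ell$ are ordinary. Let the {\em record} of $V\in\mathcal V$
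consist of the values of all marks other than the ordinary ones,
together with the carries, in each addition or subtraction step $j$,
into those positions of $[1,n-1]$ that have the form
$\lceil(h+j/K)q\rceil$ for an integer $h$. The record has at most
$z-z_\ell+4y+1+2ry$ bits.

We claim that distinct $V,V'\in\mathcal V$ have distinct records.
Suppose not. Among the positions at which $V$ and $V'$ differ, let $b$
be one of least phase, and put $\beta=\varphi(b)$. Define
\[
U_j=\set{p\in\mathbb Z\mid j/K\le\varphi(p)<\beta-j/K}\qquad(0\le j\le r).
\]
These sets decrease with $j$, and $U_j+\set{s_j}\subseteq U_{j-1}$ by
the choice of $q$. The inputs agree on $U_0$, and the carries into all
entries of $U_j$ in step $j$ are in the record. By
Lemma~\ref{lma:agree}, the outputs agree on $U_r$. Now $b$ must be
ordinary. So the nearest mark above $b-\sigma$ is $b$, and $b-\sigma$
has phase $\beta-\sigma/q\ge\sigma/q$. By \eqref{eq:scale},
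$b-\sigma\in U_r$. But the outputs at $b-\sigma$ are $V[b]$ and
$V'[b]$, which differ. This proves the claim.

Counting records gives $z-wr\le z-z_\ell+4y+1+2ry$. Since $w\le y$ and
$r\le L$, it follows that $z_\ell\le8Ly$, contradicting
\eqref{eq:scale}.
\qed
\end{proof}

\subsection{A matching upper bound}
The doubling method works as follows. If every position knows whether
there is a mark among the next $h$ positions above it, and knows the
value of the nearest one, then $O(1)$ steps extend this knowledge to
$2h$ positions. It thus spends a shift on each of $\lg n$ scales. To
do better, we need fewer displacements whose signed sums nevertheless
reach every scale. The construction in the next lemma is of a kind
familiar from coin-weighing problems; see Lindstr\"om~\cite{lind}, and
Alon and V\~u~\cite{av}.

\begin{lemma}
\label{lma:offsets}
For every $e\ge1$, there are $4^e$ integers with the following
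property. Whenever $e\le\ell<e+e2^{2e-1}$, some linear combination
$o_\ell$ of them, with coefficients in $\set{-1,0,1}$, satisfies
$2^\ell\le o_\ell<2^{\ell+1}$.
\end{lemma}
\begin{proof}
Let $S$, $T$ and $J$ range over the subsets of $[1,2e]$. List the
subsets with at least $e$ elements as $T_0,T_1,\ldots$, in order of
non-decreasing size; there are at least $2^{2e-1}$ of them. Put
$W(T_i)=2^{ei}$, and $W(T)=0$ if $|T|<e$. The required integers are
\[
g(S)=\sum_T(-1)^{|S\cap T|}W(T).
\]
Write $\ell=ei+2e-j$, with $0\le i<2^{2e-1}$ and $1\le j\le e$, and
pick $J\subseteq T_i$ of size $j$. The sum of
$(-1)^{|S\cap T_i|+|S\cap T|}$ over all $S$ disjoint from $J$ is
$2^{2e-j}$ if $T$ and $T_i$ coincide outside $J$, and is $0$
otherwise. Hence
\[
\sum_{S\cap J=\emptyset}(-1)^{|S\cap T_i|}g(S)
 \;=\;2^{2e-j}\sum_{T_i\setminus J\subseteq T\subseteq T_i}W(T).
\]
The last sum consists of $2^{ei}$ and some distinct smaller powers of
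two. It is therefore at least $2^{ei}$ and less than $2^{ei+1}$.
\qed
\end{proof}

Suppose for the moment that $n$ is a large power of two. Let $F$ be
the least power of two exceeding $\lg n$, and divide a word into
$N=n/F$ {\em cells} of $F$ consecutive bits, numbered from $0$
upwards. The positions within a cell are its {\em lanes}
$0,\ldots,F-1$. Let $e$ be least such that $e2^{2e-1}\ge\lg n$. Then
$e=\Theta(\log\log n)$ and $4^e=O(\log n/\log\log n)$, and
Lemma~\ref{lma:offsets} supplies an increasing sequence of numbers
$o_\ell$ for $e\le\ell\le\lg N$. A {\em hop} is the operation which,
for all such $\ell$ and all $c$ simultaneously, puts the content of
lane $\ell$ of cell $c+o_\ell$ into lane $\ell$ of cell $c$ (or puts
$0$ there, if $c+o_\ell\ge N$).

\begin{lemma}
\label{lma:hop}
A hop can be performed by a chain of length $O(\log n/\log\log n)$.
\end{lemma}
\begin{proof}
Take each of the $4^e$ integers $g$ of Lemma~\ref{lma:offsets} in
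turn. Using constant masks, rotate downwards by $g$ cells those lanes
$\ell$ for which $g$ has coefficient $1$ in $o_\ell$, and rotate
upwards by $g$ cells those for which it has coefficient $-1$. A
rotation costs two shifts and a disjunction, and it preserves lanes.
At the end, lane $\ell$ has been rotated downwards by $o_\ell$ cells,
and one more mask clears the bits that have wrapped around.
\qed
\end{proof}

Apart from hops, we shall use only operations costing
$O((\log\log n)^2)$ steps, which we call {\em cheap}. We store one bit
per cell in lane $0$ of a word, and one number less than $F$ per cell
in $\lg F$ such words. Comparing or decrementing these numbers in all
cells at once is cheap, and so is an upward fill of them. Doubling
within cells lets us copy a bit to every lane, form the disjunction of
the lanes, or select the lowest occupied lane, in $O(\log F)$ steps.
Hence it is also cheap to convert between a number $\ell$ and a flag
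in lane $\ell$. One further operation is needed.

\begin{lemma}
\label{lma:max}
Let the cells be divided into segments of consecutive cells, with the
first cell of each segment flagged, and let each cell hold a number
less than $F$. It is cheap to give every cell the greatest number held
at or below it in its segment.
\end{lemma}
\begin{proof}
For one-bit numbers, mark the first cells of the segments and the
cells holding 1. Marked cells keep their own bits, and an upward fill
supplies the others. In general, suppose that the leading $i$ bits of
the running maximum are known in every cell. Subdivide the segments
wherever this prefix changes. The next bit is the running maximum,
within the finer segments, of the bit which says that the cell's own
number begins with that prefix followed by 1. Each of the $\lg F$ bits
thus costs $O(\log F)$ steps.
\qed
\end{proof}

\begin{theorem}
\label{theo:fillUpper}
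The function $\Down$ is computed by a chain of length
$O(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
We may assume that $n$ is a power of two. For otherwise, let $n'$ be
the greatest power of two less than $n$. First solve the problem on
the at most $n'$ positions $[n'-1,n-1]$. If $n'-1$ is not a mark, make
it one, with the value just computed there; then solve the problem on
$[0,n'-1]$. Operations on $n'$-bit words are simulated by masking. We
may also assume that position $n-1$ is a mark, giving it the value $0$
if it was not.

Say that a cell is {\em marked} if it contains a mark, and let its
value be that of its lowest mark. These data are cheap to compute.
Regard cell $0$ as marked in any case. Doubling deals cheaply with
every position having a mark among the next $F$ positions. Any other
position, apart from $n-1$, requires the value of the next marked cell
above its own. Accordingly, if $a<b$ are consecutive marked cells, we
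call $[a,b-1]$ a {\em gap}, and our task is to deliver the value of
$b$ to all cells of this gap.

We first estimate the lengths of the gaps. Let $\nu(c)$ be the
exponent of the greatest power of two dividing $c$, and put
\[
\kappa=\max\set{\min(\nu(c'),\nu(c))\mid a<c'<c\le b},
\]
with $\kappa=0$ if $b=a+1$. The numbers $\nu(c)$ are constants, so two
applications of Lemma~\ref{lma:max}, with segments $[a+1,b]$, give
each marked cell $b$ its number $\kappa$. The interval $[a+1,b]$
contains at most one multiple of $2^{\kappa+1}$, whence
$b-a<2^{\kappa+2}$. Gaps with $\kappa\le e$ are therefore dealt with
by $e+2$ rounds of doubling, and any cell that finds a marked cell in
those rounds will use the value so found. Call the other gaps {\em
long}, and give each the {\em level} $\ell=\kappa-1\ge e$. For a long
gap, $[a+1,b]$ contains two multiples of $2^\kappa$, so that
\begin{equation}
o_\ell<2^\kappa<b-a<2^{\kappa+2}\le8o_\ell .
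\label{eq:gap}
\end{equation}

A {\em message} is a pair $(\ell,v)$ consisting of a level and a bit.
A cell {\em sends} it by writing 1 and $v$ in lane $\ell$ of two
words, to both of which a hop is then applied; all cells send at once.
The {\em right} message for a long gap $[a,b-1]$ consists of its level
and the value of $b$. To begin, for each long gap, the cell $b$ sends
the right message. By \eqref{eq:gap}, it arrives at the unmarked cell
$b-o_\ell$ of that same gap, and nothing else arrives in the gap. An
upward fill, stopped by the marked cells, copies it to the cells
$[b-o_\ell,b-1]$. We say that these cells are {\em anchored}; they
keep their message permanently. All other cells start with no message.

Now perform seven rounds. In each, every cell holding a message sends
it. Every unanchored cell then replaces what it holds by the message
arriving in its lowest occupied lane, or by nothing if none arrives.
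Fix a long gap $[a,b-1]$, with right message $(\ell,v)$. We claim
that, after $t$ rounds:
\begin{enumerate}
\item[(i)] any message held in the gap either is right or has level
greater than $\ell$;
\item[(ii)] every cell $c$ of the gap with $c\ge b-(t+1)o_\ell$ holds
the right message.
\end{enumerate}
Both statements are true for $t=0$. For the inductive step, let $c$ be
an unanchored cell of the gap. Then $c+o_{\ell'}<b$ for all
$\ell'\le\ell$, so whatever arrives at $c$ in such a lane $\ell'$
comes from the same gap. By (i), nothing arrives in the lanes below
$\ell$, and anything that arrives in lane $\ell$ is right. Hence (i)
is preserved. If, moreover, $c\ge b-(t+2)o_\ell$, then the right
message does arrive, from $c+o_\ell$, by (ii). This proves the claim.

By \eqref{eq:gap}, all cells of all long gaps hold the right message
after seven rounds. We have used sixteen hops and a bounded number of
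cheap operations.
\qed
\end{proof}

\begin{corollary}
\label{cor:reversed}
If $m\le n^{1-\varepsilon}$ for some fixed $\varepsilon>0$, reversed
addition on a basic RAM takes $\Theta(\log n/\log\log n)$ steps.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{theo:fillLower} and~\ref{theo:fillUpper}.
\qed
\end{proof}

These results have a logical reading. Regard a tuple of words as a
string of length $n$, and consider a fixed first-order formula, with
one free variable, in the language of the order on positions and the
predicates $x[p]=1$. By Kamp's theorem~\cite{kamp}, it is equivalent
to a formula built from those predicates by Boolean connectives and
the strict temporal operators {\em since} and {\em until}. That
addition evaluates one of these operators at all positions at once is
well known; see Serre~\cite{serre}, and Paperman, Salvati and
Soyez-Martin~\cite{pss}. The other is a downward fill: the word for
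`$x$ until $y$' is $\Down(\cmp{x}\bor y,y)$. Thus the set of positions
satisfying any fixed first-order formula can be computed in
$O(\log n/\log\log n)$ steps. Since $\Down$ is itself first-order
definable, this bound is best possible when $m\le n^{1-\varepsilon}$.

\section{Shifting a constant}
\label{sec:constant}
For a word $a$, let $f_a(x)=a2^x\bmod2^n$, where $0\le x<n$. A basic
RAM computes $f_a$ with a single shift, but a chain cannot do so
directly, as its displacements are fixed. There is a chain of length
$O(\log n)$: for each $i<\lg n$, spread the bit $x[i]$ into a mask,
and use it to choose whether to shift by $2^i$. Counting chains gives
no lower bound, since one constant already has as many bits as $a$.
Lemma~\ref{lma:window} allows us to count only small parts of the
constants.

\begin{theorem}
\label{theo:constant}
For all but $2^{O(n/\log n)}$ of the $2^n$ words $a$, every chain
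computing $f_a$ has length greater than $\frac12\lg n-2\lg\lg n$.
\end{theorem}
\begin{proof}
Let $n$ be large, and put $r=\lfloor\frac12\lg n-2\lg\lg n\rfloor$,
$h=\lceil\sqrt n\,\rceil$ and $I=[n-h,n-1]$. Let $X$ be the set of
multiples of $h$ in $[0,n-1]$, so that $|X|\le h$. The bits of
$f_a(x)$ in $I$, for $x\in X$, include all the bits of $a$. If a chain
of length $r$ computes $f_a$, then, by Lemma~\ref{lma:window}, these
bits are determined by the following data: the shape of the chain; the
bits in $I+D$ of the at most $2r+1$ constants that it uses; and, for
each $x\in X$, the signature at $n-h$ on input $x$. These data occupy
at most
\[
O(r\log n)+(2r+1)2^rh+2^rh=O(n/\log n)
\]
bits, which bounds the number of such words $a$ as stated.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have determined, up to constant factors, the cost of two ways of
passing information towards the low end of a word without
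multiplication. Extracting the most significant bit takes
$\Theta(\log\log(n/m))$ steps on a basic RAM with $m$-bit addresses,
and the lower bound survives the addition of arbitrary tests and of
randomness. The answer to Knuth's question about constant time is
therefore negative. Reversed addition is harder, taking
$\Theta(\log n/\log\log n)$ steps when $m\le n^{1-\varepsilon}$, and no
first-order definable operation on words costs asymptotically more. We
also showed that, for almost every constant $a$, the shortest chain
for $x\mapsto a2^x\bmod2^n$ has length $\Theta(\log n)$, which answers
Knuth's second question.

First-order definable operations on words thus exhibit at least three
orders of complexity: constant, $\log\log n$ and $\log n/\log\log n$.
We do not know whether there are any others.

\begin{thebibliography}{11}
\bibitem{av}
N.~Alon and V.~H. V\~u.
Anti-Hadamard matrices, coin weighing, threshold gates, and
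indecomposable hypergraphs.
{\em J. Combin. Theory Ser. A}, 79:133--160, 1997.

\bibitem{bmm}
A.~Brodnik, P.~B. Miltersen and J.~I. Munro.
Trans-dichotomous algorithms without multiplication---some upper and
lower bounds.
In {\em Algorithms and Data Structures (WADS 1997)}, LNCS 1272, pages
426--439. Springer, 1997.

\bibitem{fw}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
{\em J. Comput. System Sci.}, 47:424--436, 1993.

\bibitem{kamp}
J.~A.~W. Kamp.
{\em Tense Logic and the Theory of Linear Order}.
PhD thesis, University of California, Los Angeles, 1968.

\bibitem{knuth}
D.~E. Knuth.
{\em The Art of Computer Programming, Volume 4A: Combinatorial
Algorithms, Part 1}. Addison-Wesley, 2011.

\bibitem{ks}
P.~M. Kogge and H.~S. Stone.
A parallel algorithm for the efficient solution of a general class of
recurrence equations.
{\em IEEE Trans. Comput.}, C-22:786--793, 1973.

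\bibitem{lind}
B.~Lindstr\"om.
On a combinatorial problem in number theory.
{\em Canad. Math. Bull.}, 8:477--490, 1965.

\bibitem{pss}
C.~Paperman, S.~Salvati and C.~Soyez-Martin.
An algebraic approach to vectorial programs.
In {\em STACS 2023}, LIPIcs 254, article 51, 2023.

\bibitem{pd}
I.~Pratt-Hartmann and I.~D\"untsch.
Functions definable by numerical set-expressions.
arXiv preprint, 2009.

\bibitem{serre}
O.~Serre.
Vectorial languages and linear temporal logic.
{\em Theoret. Comput. Sci.}, 310:79--116, 2004.

\bibitem{warren}
H.~S. Warren, Jr.
Functions realizable with word-parallel logical and two's-complement
addition instructions.
{\em Comm. ACM}, 20:439--441, 1977.
\end{thebibliography}
\end{document}
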